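# Traveling shallow water waves without Nash–Moser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevenson and Tice proved that the forced traveling wave problem for the damped shallow water equations is well posed for small data, at every positive speed and continuously down to zero viscosity and surface tension. Their proof uses a Nash–Moser theorem. We give a short, self-contained proof from one energy estimate and the ordinary implicit function theorem. It covers their two regimes at once and lowers the required Sobolev index from $19+2\lfloor d/2\rfloor$ (or $17+2\lfloor d/2\rfloor$) to any real number above $d/2+8$.

## 1. Introduction

### The problem

The unknown is $U=(v,\eta):\mathbb R^d\to\mathbb R^d\times\mathbb R$, with $d\ge1$. The parameters $q=(\gamma,\mu,\sigma)$ give the speed, viscosity and surface tension. Put
$$\rho=1+\eta,\qquad V=v-\gamma e_1,\qquad J=1-\sigma^2\Delta,\qquad Sv=\nabla v+\nabla v^{t}+2(\operatorname{div}v)I .$$
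The system is $\Psi(q,U,G)=0$, where
$$
\begin{aligned}
\Psi_1&=\operatorname{div}(\rho V),\\
\Psi_2&=v+\rho V\cdot\nabla v-\mu^2\operatorname{div}(\rho Sv)+\rho\nabla J\eta+F(\eta,G),\\
F(\eta,G)&=\sum_{i=0}^{\ell}\eta^i(\beta_i\nabla\eta+\lambda\tau_i\nabla\eta+\varphi_i).
\end{aligned}
$$
The data $G=(\tau_i,\varphi_i)_{i=0}^\ell$ consist of matrix fields $\tau_i$ and vector fields $\varphi_i$. There are two regimes, each with its own parameter set $Q$:

- **omnisonic:** $Q=(0,\infty)\times[0,\infty)^2$, $\ \lambda=\mu+\sigma$, $\ \beta_i=\operatorname{Tr}\tau_i$;
- **subsonic:** $Q=(0,1)\times[0,\infty)^2$, $\ \lambda=1$, $\ \beta_i=0$.

Write $D=-i\nabla$ and identify Fourier multipliers with their symbols. Set
$$m=\min\{1,\ |\xi|+|\xi_1|/|\xi|\},\qquad M=\langle\mu\xi\rangle,\qquad \Lambda=1+\lambda|\xi| .$$
The space $\mathcal H^s$ of Leoni and Tice [7] consists of the real tempered distributions $\eta$ with $\hat\eta\in L^1_{\rm loc}$ and $\|\eta\|_{\mathcal H^s}:=\|m\eta\|_{H^s}<\infty$. This norm is equivalent to the one in [9]. Let $E_s=H^s\times\mathcal H^s$ and $E_\infty=\bigcap_sE_s$.

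### The known result

**Theorem A** (Stevenson–Tice [9, Theorems 3 and 4]). *Let $s_0=19+2\lfloor d/2\rfloor$ in the omnisonic regime and $s_0=17+2\lfloor d/2\rfloor$ in the subsonic regime. There are relatively open sets $\mathcal U_s\subset Q\times H^{s_0}$, containing $Q\times\{0\}$ and nonincreasing in the integer $s\ge s_0$, and open neighborhoods $\mathcal V(q)$ of $0$ in $E_{s_0}$ (subsonic: in $H^{s_0}\times\mathcal H^{s_0+1}$), with the following properties.*

1. *For $(q,G)\in\mathcal U_{s_0}$ there is a unique classical solution $U\in\mathcal V(q)$.*
2. *If $(q,G)\in\mathcal U_s$ and $G\in H^s$, then $M^2v\in H^s$ and $\Lambda J\eta\in\mathcal H^s$.*
3. *On $\mathcal U_s\cap(Q\times H^s)$, with the topology of $Q\times H^s$, the following depend continuously on $(q,G)$:*
   - *in both regimes, $U\in E_s$ and $(\mu\nabla v,\mu^2\nabla^2v)\in H^s$;*
   - *in the omnisonic regime, $(\mu+\sigma)(\nabla\eta,\sigma\nabla^2\eta,\sigma^2\nabla^3\eta)\in H^s$;*
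   - *in the subsonic regime, $\eta\in\mathcal H^{s+1}$ and $(\sigma\nabla\eta,\sigma^2\nabla^2\eta)\in H^{s+1}$.*

This is the main result of [9]. Theorems 1 and 2 of that paper concern elliptic cases, where the ordinary implicit function theorem applies directly.

The only proof of Theorem A that I know is the original one. It rests on a Nash–Moser theorem developed in [10]. Applying that theorem requires a calculus of smooth tame maps, two splittings of the linearization, graph-norm spaces depending on the background solution, and auxiliary unknowns.

### What is new

We prove the following stronger statement. Define
$$T_qU=(M^2v,\ m\Lambda J\eta).$$

**Theorem 1.** *In either regime, let $s_0>d/2+8$ be real, and let $K\subset Q$ be a product of three nondegenerate compact intervals. For every sufficiently small $\delta>0$ there are numbers $0<\varepsilon_s\le\varepsilon_{s_0}$, for real $s\ge s_0$, such that the following hold.*

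**(a)** *For $q\in K$ and $\|G\|_{H^{s_0}}<\varepsilon_{s_0}$ there is exactly one solution with $\|U\|_{E_{s_0}}<\delta$. It is classical, and any two such solutions satisfy*
$$\|U-U'\|_{E_{s_0-6}}\le C\big(|q-q'|+\|G-G'\|_{H^{s_0-6}}\big).$$

**(b)** *If $G\in H^s$ and $\|G\|_{H^{s_0}}<\varepsilon_s$, then $\|T_qU\|_{H^s}\le C_s\|G\|_{H^s}$.*

**(c)** *The map $(q,G)\mapsto T_qU\in H^s$ is continuous on this subset of $K\times H^s$.*

The main contribution is the proof. Our estimate for the linearization $L=D_U\Psi$ costs exactly one derivative of the background $U$. By translation invariance, $L\partial_jU=-(0,F(\eta,\partial_jG))$, and applying the estimate to $\partial_jU$ recovers that derivative. So solutions obey a bound with no loss, uniformly in $q$. We solve the problem for $\mu,\sigma>0$ by continuation and reach the other cases by taking limits. The same bound, with a weight, controls high-frequency tails and gives continuity.

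**Credit.** The energy estimate is of Friedrichs type [3] and uses the same cancellations as [9, §4.1]. Moser [8] treated nonlinear positive symmetric systems by his iteration, and Kato [4] showed that coercive estimates can replace that iteration in problems of this kind. Treating low frequencies by the symbol and high frequencies by energy is standard; see [11] for time-periodic damped Euler flow. Obtaining smoothness from translations and the implicit function theorem is the "parameter trick" of [2]. The tail argument is a variant of the frequency envelope method [1, 5, 6].

No result from these papers is used. Besides elementary Fourier analysis, we need only two standard facts. One is the smooth implicit function theorem in Banach spaces. The other is the *method of continuity*: along a norm-continuous path of bounded operators that are uniformly bounded below, either all are invertible or none is.

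## 2. Norms and products

Fix $K$ and $s_0$, and put $r=s_0-6>d/2+2$. The $L^2$ norm is $\|\cdot\|$. Constants may depend on $d,\ell,K$ and the Sobolev indices. Unless stated otherwise, they do not depend on $q\in K$, on $\delta$, or on the number $N$ below. In both regimes $\mu\lesssim\lambda\lesssim1$, so $M\lesssim\Lambda$.

We have $m\ge|\xi|/\langle\xi\rangle$ and $m\ge|\xi_1|/|\xi|$. Also, $1/m$ is square integrable on the unit ball. Indeed $m=1$ if $d=1$, while for $d\ge2$ and $|\xi|\le1$,
$$m\ge|\xi|^{2/3}(|\xi_1|/|\xi|)^{1/3}\ge|\xi_1\xi_2|^{1/3}.$$
Thus $\mathcal H^s$ is a weighted $L^2$ space on the Fourier side, and in particular is complete.

Let $|a|_A=\int\langle\xi\rangle|\hat a|\,d\xi$. The inequalities of Cauchy–Schwarz and Young give
$$\|a\|_{W^{1,\infty}}\lesssim|a|_A\lesssim\|a\|_{\mathcal H^{r-1}},\qquad |ab|_A\lesssim|a|_A|b|_A .\tag{1}$$
Splitting $\zeta$ at frequency $1$, into a bounded part and an $L^2$ part, gives
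$$\|a\zeta\|\lesssim(\|a\|+\|a\|_{L^\infty})\|m\zeta\|.\tag{2}$$

A *weight* is a positive nondecreasing function $w$ of $|\xi|$ with $w(2\xi)\lesssim w(\xi)$. Put
$$\|a\|_w=\|w(D)a\|,\qquad [a]_w=\big\||D|\langle D\rangle^{-1}a\big\|_w\le\|ma\|_w,\qquad w_+=\langle\xi\rangle w.$$
Our main weights are
$$w_{t,N}=\langle\xi\rangle^t\min\{\langle\xi\rangle,N\},\qquad t\ge1,\ N\ge1.$$
Note that $w_{t,1}=\langle\xi\rangle^t$, and that $\|a\|_w\lesssim\|a\|+[a]_w$ for $w=w_{t,N}$.

**Lemma 2.** *Let $\omega$ be a weight and let $w=w_{t,N}$. Then, with constants depending on $\omega$ only through its doubling constant,*
$$[ab]_\omega\lesssim|a|_A[b]_\omega+[a]_\omega|b|_A,\tag{3}$$
$$\|w(D)(ab)-a\,w(D)b\|_\omega\lesssim|a|_A[b]_{\omega w/\langle\xi\rangle}+[a]_{\omega w}|b|_A.\tag{4}$$

*Proof.* Let $\theta$ and $\xi$ be the frequencies of $a$ and $b$, and let $\kappa$ be whichever is longer. The function $\tilde\omega=|\xi|\langle\xi\rangle^{-1}\omega$ is nondecreasing and doubling. Hence $\tilde\omega(\xi+\theta)\lesssim\tilde\omega(\xi)+\tilde\omega(\theta)$, and Young's inequality gives (3).

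Next, $|\nabla w|\lesssim w/\langle\xi\rangle$, and the right side is a weight. Hence
$$\omega(\xi+\theta)\,|w(\xi+\theta)-w(\xi)|\lesssim|\theta|\,(\omega w)(\kappa)/\langle\kappa\rangle .$$
In the region $|\xi|\ge\max\{1,|\theta|\}$ we may take $\kappa=\xi$, and Young's inequality gives the first term of (4). Elsewhere $\langle\kappa\rangle\asymp\langle\theta\rangle$ and $\omega(\kappa)\lesssim\omega(\theta)$, provided that $\omega\asymp\omega(0)$ on the unit ball. We include this last condition in the definition of a weight, and its constant in the doubling constant. It holds uniformly for all weights used here. The bound is then $|\theta|\langle\theta\rangle^{-1}(\omega w)(\theta)$, which gives the second term. ∎

For $W=(u,\zeta)$ and $(h,f)$ define the $q$-dependent norms
$$\|W\|_{X_w}=\|T_qW\|_w,\qquad \|(h,f)\|_{Y_w}=\big\|M\langle D\rangle|D|^{-1}h\big\|_w+\|f\|_w .$$
Write $X_t,Y_t$ when $w=\langle\xi\rangle^t$, and $X,Y$ when $w=1$. We also use two fixed spaces,
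$$\mathbb X=H^{r+2}\times\mathcal H^{r+3},\qquad \mathbb Y=(\dot H^{-1}\cap H^{r+1})\times H^r .$$
Comparing symbols gives
$$\|W\|_{E_t}\le\|W\|_{X_t}\lesssim\|W\|_{E_{t+3}},\qquad \|\cdot\|_{X_r}\lesssim\|\cdot\|_{\mathbb X},\qquad \|\cdot\|_{Y_r}\lesssim\|\cdot\|_{\mathbb Y}.$$
For fixed $\mu,\sigma>0$, the last two inequalities are equivalences.

The expression $\Psi_2$ is a polynomial in the components of $G$ and of
$$ZU=(\eta,\ v,\ \nabla\eta,\ \nabla v,\ \mu^2\nabla^2v,\ \nabla J\eta).$$
The operator $Z$ costs just one derivative in the $X$ norms. Indeed, comparing symbols and using (1),
$$\|mZW\|_w\lesssim\|W\|_{X_{w_+}},\qquad |ZW|_A\lesssim\|W\|_{X_r}.\tag{5}$$

Every monomial of $\Psi_2$ has a factor other than $\eta$, and that factor lies in $L^2$. Also $\Psi_1=\operatorname{div}(v+\eta v)-\gamma\partial_1\eta$. So (1), (3) and $m\ge|\xi_1|/|\xi|$ show that
$$\Psi:\mathbb R^3\times\mathbb X\times H^r\to\mathbb Y\quad\text{is a continuous polynomial map.}\tag{6}$$

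## 3. The linear estimate

Call $(U,G)$ *$\delta$-small* if $\|U\|_{E_{s_0}}<\delta$ and $\|G\|_{H^{s_0}}<\delta$. In this section $(U,G)$ is $\delta$-small, but need not be a solution. Let $L=D_U\Psi(q,U,G)$ and $L_0=D_U\Psi(q,0,0)$. Let $P$ be the projection onto frequencies $|\xi|\le1$.

**Lemma 3.** *We have $\|PW\|_X\lesssim\|PL_0W\|_Y$. If $\mu,\sigma>0$, then $L_0:\mathbb X\to\mathbb Y$ is an isomorphism.*

*Proof.* Note that $\operatorname{div}Su=\Delta u+3\nabla\operatorname{div}u$. Put $n=\xi/|\xi|$ and $g=\hat h/(i|\xi|)$, and let $\perp$ denote the component orthogonal to $n$. The equation $L_0W=(h,f)$ is equivalent to
$$(1-i\gamma\xi_1+\mu^2|\xi|^2)\hat u^\perp=\hat f^\perp,\qquad n\cdot\hat u=\gamma n_1\hat\zeta+g,$$
$$\chi\hat\zeta=n\cdot\hat f-(1-i\gamma\xi_1+4\mu^2|\xi|^2)g,$$
where
$$\chi=\gamma n_1(1+4\mu^2|\xi|^2)+i|\xi|(1+\sigma^2|\xi|^2-\gamma^2n_1^2).$$
On any fixed ball, the real part gives $|n_1|\lesssim|\chi|$, and the imaginary part then gives $|\xi|\lesssim|\chi|$. So $|\chi|\gtrsim m\ge|n_1|$ there, which proves the first claim.

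For fixed $\sigma>0$ we also have $|\chi|\gtrsim|\xi|^3$ for large $\xi$. If $\mu>0$ too, the displayed formulas therefore define a bounded inverse $\mathbb Y\to\mathbb X$. ∎

Let $\beta=\sum\beta_i\eta^i$ and $\tau=\sum\tau_i\eta^i$. The principal part of $L$ is the operator $L_*W=(h,f)$ given by
$$
\begin{aligned}
\rho\operatorname{div}u+V\cdot\nabla\zeta&=h,\\
u+\rho V\cdot\nabla u-\mu^2\operatorname{div}Su+\rho\nabla J\zeta+\beta\nabla\zeta&=f.
\end{aligned}\tag{7}
$$
Its coefficients $\rho,V,\rho V,\beta$ differ from $1,-\gamma e_1,-\gamma e_1,0$ by $O(\delta)$ in $|\cdot|_A$, and hence in $W^{1,\infty}$. Recall that $W^{1,\infty}$ functions multiply $H^{-1}$ boundedly.

**Lemma 4.** *Let $\delta$ be small enough. If $u,\zeta\in H^\infty$ satisfy (7) and $P\zeta=0$, then $\|W\|_X\lesssim\|Mh\|+\|f\|$.*

*Proof.* Put
$$\mathcal N=\|M^2u\|+\|\Lambda J\zeta\|\asymp\|W\|_X,\qquad \mathcal E=\|Mh\|+\|f\|+\delta\mathcal N .$$
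The symbol $M$ is $\mu$-Lipschitz, so $\|M(ab)-aMb\|\lesssim\mu|a|_A\|b\|$. Also $\mu\|\nabla u\|+\mu\|\nabla J\zeta\|\lesssim\mathcal N$. Therefore $(u',\zeta')=(Mu,M\zeta)$ satisfies (7) with right side $(Mh,Mf)$, up to errors of $L^2$ norm $O(\delta\mathcal N)$. Call this system (7′). Note that $\|u'\|+\|J\zeta'\|\lesssim\mathcal N$.

*Step 1: the velocity.* Multiply the first equation of (7′) by $J\zeta'+\beta\zeta'/\rho$ and the second by $u'$. Add and integrate. The drag and viscous terms give
$$\|u'\|^2+\mu^2\|\nabla u'\|^2+3\mu^2\|\operatorname{div}u'\|^2\ge\|M^2u\|^2.$$
The other terms on the left add up to the integral of
$$
\begin{aligned}
&\tfrac12\rho V\cdot\nabla|u'|^2+\rho\operatorname{div}(u'J\zeta')+\beta\operatorname{div}(u'\zeta')+\tfrac12(1+\beta/\rho)V\cdot\nabla(\zeta'^2)\\
&\qquad+\sigma^2\sum_jV_j\Big(\tfrac12\partial_j|\nabla\zeta'|^2-\operatorname{div}(\partial_j\zeta'\,\nabla\zeta')\Big).
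\end{aligned}
$$
In each term, one integration by parts moves the outer derivative onto the coefficient. So this integral is $O(\delta\mathcal N^2)$. On the right we use $\int Mf\cdot u'=\int f\cdot M^2u$. We obtain
$$\|M^2u\|^2\lesssim\mathcal E\mathcal N.\tag{8}$$

*Step 2: the surface.* Write $\rho=1+\eta$ in the term $\rho\nabla J\zeta'$ of (7′), solve for $\nabla J\zeta'$, and take $H^{-1}$ norms. Since $P\zeta=0$,
$$\|MJ\zeta\|\lesssim\|\nabla J\zeta'\|_{H^{-1}}\lesssim\|u'\|+\mu^2\|\nabla u'\|+\|f\|+\delta\mathcal N\lesssim\|M^2u\|+\mathcal E.\tag{9}$$

*Step 3: one more derivative of the surface.* Let $p=J\zeta$ and test the second equation of (7) with $\nabla p$. For the convective term, the identity
$$\partial_ju\cdot\nabla p-(\operatorname{div}u)\partial_jp=\partial_j(u\cdot\nabla p)-\operatorname{div}(u\,\partial_jp)$$
and the first equation of (7) give
$$\int(\rho V\cdot\nabla u)\cdot\nabla p=\int(h-V\cdot\nabla\zeta)\,V\cdot\nabla p+O(\delta\|u\|\|\nabla p\|).$$
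Apply Cauchy–Schwarz to this and to the remaining terms. Since $|V|^2\le\gamma^2+C\delta$, we get
$$\|\nabla J\zeta\|\le(\gamma^2+C\delta)\|\nabla\zeta\|+C(\|M^2u\|+\mathcal E).$$

In the subsonic regime, $\max_K\gamma<1$ and $\|\nabla\zeta\|\le\|\nabla J\zeta\|$, so the first term on the right can be absorbed. In the omnisonic regime, multiply by $\lambda$ and use (9) together with $(\mu+\sigma)|\xi|\le2MJ$. In both cases $\lambda\|\nabla J\zeta\|\lesssim\|M^2u\|+\mathcal E$.

Combining this with (8) and (9) gives $\mathcal N\lesssim(\mathcal E\mathcal N)^{1/2}+\mathcal E$, so $\mathcal N\lesssim\mathcal E$. Finally, absorb $\delta\mathcal N$. ∎

**Proposition 5.** *Let $w=w_{t,N}$ with $t\ge r$, and suppose that $B_w:=\|U\|_{X_{w_+}}+\|G\|_{w_+}$ is finite. If $\delta$ is small enough, depending on $t$ but not on $N$, then*
$$\|W\|_{X_w}\lesssim\|LW\|_{Y_w}+B_w\|W\|_{X_r}\qquad(W\in E_\infty).\tag{10}$$
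*In particular, for small $\delta$,*
$$\|W\|_{X_r}\lesssim\|LW\|_{Y_r}\qquad(W\in\mathbb X).\tag{11}$$

*Proof. Step 1: no weight.* Differentiating $\Psi$ gives $LW=L_*W+(R_1,R_2)$, where
$$
\begin{aligned}
R_1&=u\cdot\nabla\eta+\zeta\operatorname{div}v,\\
R_2&=(\rho u+\zeta V)\cdot\nabla v-\mu^2\operatorname{div}(\eta Su+\zeta Sv)+\lambda\tau\nabla\zeta\\
&\qquad+\zeta\Big(\nabla J\eta+\sum_{i\ge1} i\eta^{i-1}(\beta_i\nabla\eta+\lambda\tau_i\nabla\eta+\varphi_i)\Big).
\end{aligned}
$$
Each term of $R_1$, $\mu\nabla R_1$ and $R_2$ is one of $u,\ \mu\nabla u,\ \mu^2\nabla^2u,\ \lambda\nabla\zeta,\ \zeta$, times a coefficient that is $O(\delta)$ in $L^\infty$. The coefficients of $\zeta$ are also $O(\delta)$ in $L^2$. So by (2),
$$\|MR_1\|+\|R_2\|\lesssim\delta\|W\|_X.$$

Put $\mathcal E=\|LW\|_Y+\delta\|W\|_X$. We have
$$(L-L_0)W=\big(\operatorname{div}(\eta u+\zeta v),\ (\rho V+\gamma e_1)\cdot\nabla u+\eta\nabla J\zeta+\beta\nabla\zeta+R_2\big).$$
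The $L^2$ norm of $\eta u+\zeta v$ and the $H^{-1}$ norm of the second component are both $O(\delta\|W\|_X)$. Hence $\|P(L-L_0)W\|_Y\lesssim\delta\|W\|_X$, and Lemma 3 gives $\|PW\|_X\lesssim\mathcal E$.

The operator $L_*$ involves $\zeta$ only through its derivatives, so
$$\|L_*(0,P\zeta)\|_{H^1}\lesssim\|\nabla P\zeta\|\lesssim\mathcal E.$$
Thus $(h,f)=L_*(u,\zeta-P\zeta)$ satisfies $\|Mh\|+\|f\|\lesssim\mathcal E$. Lemma 4 now gives $\|W\|_X\lesssim\mathcal E$. Absorbing $\delta\|W\|_X$, we conclude that
$$\|W\|_X\lesssim\|LW\|_Y.\tag{12}$$

*Step 2: commuting the weight.* The multiplier $w(D)$ commutes with $L_0$. For the first component of $L-L_0$, apply (4) with $\omega=\langle\xi\rangle M$ to the products $\eta u$ and $v\zeta$. The commutator then has $Y$ norm at most a constant times
$$|U|_A[W]_{Mw}+[U]_{Mw_+}|W|_A\lesssim\delta\|W\|_{X_w}+B_w\|W\|_{X_r}.$$

The second component of $(L-L_0)W$ has the form $\sum_ka_k(ZW)_k$, where the $a_k$ are polynomials in $(ZU,G)$ without constant term. By (1), (3) and (5), $|a_k|_A\lesssim\delta$ and $[a_k]_w\lesssim B_w$. So (4) with $\omega=1$, followed by (5), bounds this commutator by a constant times
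$$\delta[ZW]_{w/\langle\xi\rangle}+B_w|ZW|_A\lesssim\delta\|W\|_{X_w}+B_w\|W\|_{X_r}.$$
Apply (12) to $w(D)W$ and absorb $\delta\|W\|_{X_w}$. This proves (10).

For $w=\langle\xi\rangle^r$ we have $B_w\lesssim\|U\|_{E_{r+4}}+\|G\|_{H^{r+1}}\lesssim\delta$. The last term of (10) can then be absorbed too, and (11) follows because $E_\infty$ is dense in $\mathbb X$. ∎

## 4. Two estimates for solutions

**Lemma 6.** *If $\delta$ is small enough, any two $\delta$-small solutions with $q,q'\in K$ satisfy*
$$\|U-U'\|_{E_r}\lesssim|q-q'|+\|G-G'\|_{H^r}.$$

*Proof.* Let $W=U'-U$. By (11), (6) and Taylor's formula,
$$\|W\|_{E_r}\lesssim\|LW\|_{\mathbb Y}\lesssim\|W\|_{E_{r+3}}^2+|q-q'|+\|G-G'\|_{H^r}.$$
By Cauchy–Schwarz, $\|W\|_{E_{r+3}}^2\le\|W\|_{E_r}\|W\|_{E_{r+6}}\le2\delta\|W\|_{E_r}$. Absorb this term. ∎

This lemma lets us **pass to limits**. Suppose $(U_n,G_n)$ are $\delta$-small solutions with parameters $q_n$, that $\|U_n\|_{E_{s_0}}\le\delta/2$, and that $(q_n,G_n)\to(q,G)$ in $K\times H^r$. Then $U_n$ is Cauchy in $E_r$, and by interpolation in $E_{r+3}$. By (6), its limit solves $\Psi(q,U,G)=0$. By Fatou's lemma on the Fourier side, $\|U\|_{E_{s_0}}\le\delta/2$.

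The next lemma recovers the derivative lost in (10).

**Lemma 7.** *For $s\ge s_0$ there are $\delta_s>0$ and $C_s\ge1$ such that every $\delta_s$-small solution with $U\in E_\infty$ and $G\in H^\infty$ satisfies*
$$\|T_qU\|_{w_{s,N}}\le C_s\|G\|_{w_{s,N}}\qquad\text{for all }N\ge1.\tag{13}$$

*Proof.* Let $w=w_{s-1,N}$, so that $w_+=w_{s,N}$. Differentiating the equation in $x_j$ gives
$$L\,\partial_jU=-(0,F(\eta,\partial_jG)).$$
By (1), (3) and (5),
$$\|F(\eta,\partial_jG)\|_w\lesssim\|\partial_jG\|_w+|\partial_jG|_A[ZU]_w\lesssim\|G\|_{w_+}+\delta_sB_w .$$
Also $\|\partial_jU\|_{X_r}\lesssim\|U\|_{E_{r+4}}\le\delta_s$. Hence (10) gives
$$\|\partial_jU\|_{X_w}\lesssim\|G\|_{w_+}+\delta_sB_w.$$
For low frequencies, compare $U$ with the zero solution in Lemma 6 to get $\|U\|_{E_r}\lesssim\|G\|_{H^r}$. Altogether,
$$\|U\|_{X_{w_+}}\lesssim\|U\|_{E_r}+\sum_j\|\partial_jU\|_{X_w}\lesssim\|G\|_{w_+}+\delta_s\|U\|_{X_{w_+}}.$$
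The last term is finite, and is absorbed for small $\delta_s$. ∎

## 5. Proof of Theorem 1

Take $\delta\le\delta_{s_0}$ small enough for (11) and Lemma 6, and set
$$\varepsilon_s=\frac{\min\{\delta,\delta_s\}}{2C_{s_0}}.$$
Uniqueness and the Lipschitz bound in (a) follow from Lemma 6. Solutions in $E_{s_0}$ are $C^3$ by (1), hence classical.

**Step 1: existence for $\mu,\sigma>0$ and smooth data.** Fix such a $q$, and fix $G\in H^\infty$ with $\|G\|_{H^{s_0}}<\varepsilon_{s_0}$.

At every $\delta$-small pair, $L:\mathbb X\to\mathbb Y$ is an isomorphism. To see this, join the pair to $(0,0)$ by a segment. Along it, (11) bounds $L$ below, with a constant depending on $q$. Lemma 3 and the method of continuity then apply.

Let $I$ be the set of $t\in[0,1]$ for which $\Psi(q,U,tG)=0$ has a solution with $\|U\|_{E_{s_0}}<\delta$. Clearly $0\in I$. Let $t_0\in I$, with solution $U$. The implicit function theorem gives a smooth map $\Sigma$ from a neighborhood of $t_0G$ in $H^r$ into $\mathbb X$, which assigns to each datum the unique solution near $U$.

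Translations act continuously on $\mathbb X$ and preserve the equation. So local uniqueness gives
$$\Sigma(tG)(\cdot+y)=\Sigma\big(tG(\cdot+y)\big)\qquad\text{for }(t,y)\text{ near }(t_0,0).$$
Since $G\in H^\infty$, the right side is a smooth $\mathbb X$-valued function of $(t,y)$. Differentiating in $y$ shows that every $\partial^\alpha\Sigma(tG)$ lies in $\mathbb X$ and is continuous in $t$. Thus $t\mapsto\Sigma(tG)$ is continuous into every $E_s$.

It follows that $I$ is open in $[0,1]$ and that $U\in E_\infty$. Lemma 7, with $s=s_0$ and $N=1$, then gives $\|U\|_{E_{s_0}}\le\delta/2$. So we may pass to limits, and $I$ is closed. Hence $I=[0,1]$, and we have a solution $U\in E_\infty$ with data $G$ and
$$\|U\|_{E_{s_0}}\le C_{s_0}\|G\|_{H^{s_0}}.$$

**Step 2: all parameters and data.** Let $q\in K$ and $G\in H^s$, with $\|G\|_{H^{s_0}}<\varepsilon_s$. Choose $q_n\to q$ in $K$ with $\mu_n,\sigma_n>0$, and put $G_n=\mathbf 1_{|D|\le n}G$.

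Step 1 gives solutions $U_n\in E_\infty$ with $\|U_n\|_{E_{s_0}}\le\frac12\min\{\delta,\delta_s\}$. These satisfy (13). Passing to the limit gives a solution $U$ for $(q,G)$.

Along a subsequence $\hat U_n\to\hat U$ almost everywhere, and the symbols of $T_{q_n}$ converge pointwise to that of $T_q$. By Fatou's lemma, $U$ satisfies (13) for every $N$. Taking $s=s_0$ completes (a), and taking $N=1$ proves (b).

**Step 3: continuity.** Let $(q_n,G_n)\to(q,G)$ in $K\times H^s$, within the set described in (b). Let $U_n$ and $U$ be the solutions, and let $\Pi=\mathbf 1_{\langle D\rangle\le N}$.

By Lemma 6, $U_n\to U$ in $E_r$. The symbols $M^2$ and $\Lambda J$ converge uniformly on bounded sets. Hence $\Pi T_{q_n}U_n\to\Pi T_qU$ in $H^s$.

On the remaining frequencies $w_{s,N}=N\langle\xi\rangle^s$. So (13) gives
$$\|(1-\Pi)T_{q_n}U_n\|_{H^s}\le C_s\big\|\min\{\langle D\rangle/N,1\}G_n\big\|_{H^s},$$
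and likewise for $U$. Therefore
$$\limsup_{n\to\infty}\|T_{q_n}U_n-T_qU\|_{H^s}\le2C_s\big\|\min\{\langle D\rangle/N,1\}G\big\|_{H^s}.$$
The right side tends to $0$ as $N\to\infty$, by dominated convergence. This proves (c). ∎

## 6. Deduction of Theorem A

Both values of $s_0$ in Theorem A exceed $d/2+8$. Choose boxes $K_1\subset K_2\subset\cdots$ in $Q$ whose relative interiors $O_n$ cover $Q$. Apply Theorem 1 to each $K_n$, with radii $\delta^{(n)}$ nonincreasing in $n$. Shrink the resulting $\varepsilon^{(n)}_s$, for integer $s$, so that they are nonincreasing in both $n$ and $s$.

Let $n(q)$ be the least $n$ with $q\in O_n$, and define
$$\mathcal U_s=\bigcup_nO_n\times\{\|G\|_{H^{s_0}}<\varepsilon_s^{(n)}\},\qquad \mathcal V(q)=\{\|U\|_{E_{s_0}}<\delta^{(n(q))}\}.$$
In the subsonic regime, intersect $\mathcal V(q)$ with $H^{s_0}\times\mathcal H^{s_0+1}$. The solution lies in this space by (b).

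If $(q,G)\in\mathcal U_s$, then $\|G\|_{H^{s_0}}<\varepsilon_s^{(n(q))}$. So items 1 and 2 follow from (a) and (b) for $K_{n(q)}$. On each open set $O_n\times\{\|G\|_{H^{s_0}}<\varepsilon_s^{(n)}\}$, the solution obtained from $K_n$ lies in $\mathcal V(q)$, and so is the same solution. By (c), $T_qU\in H^s$ is therefore continuous on $\mathcal U_s\cap(Q\times H^s)$.

Finally, identify $\mathcal H^s$, $H^{s+1}$ and $\mathcal H^{s+1}$ with $H^s$ through the multipliers $m$, $\langle\xi\rangle$ and $m\langle\xi\rangle$. Each quantity in item 3 then has the form $b_q(D)T_qU$. Here $b_q(\xi)$ is bounded in $\xi$, locally uniformly in $q$, and is continuous in $q$ for each $\xi\ne0$. By dominated convergence, such multipliers depend strongly continuously on $q$ as operators on $H^s$. This proves item 3. ∎

## References

1. T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.
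2. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
3. K. O. Friedrichs, *Symmetric positive linear differential equations*, Comm. Pure Appl. Math. 11 (1958).
4. T. Kato, *Locally coercive nonlinear equations, with applications to some periodic solutions*, Duke Math. J. 51 (1984).
5. H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003).
6. T. Tao, *Global well-posedness of the Benjamin–Ono equation in $H^1(\mathbb R)$*, arXiv:math/0307289.
7. G. Leoni, I. Tice, *Traveling wave solutions to the free boundary incompressible Navier–Stokes equations*, Comm. Pure Appl. Math. 76 (2023).
8. J. Moser, *A rapidly convergent iteration method and non-linear partial differential equations, I*, Ann. Scuola Norm. Sup. Pisa 20 (1966).
9. N. Stevenson, I. Tice, *The traveling wave problem for the shallow water equations: well-posedness and the limits of vanishing viscosity and surface tension*, arXiv:2311.00160.
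10. N. Stevenson, I. Tice, *Well-posedness of the traveling wave problem for the free boundary compressible Navier–Stokes equations*, arXiv preprint (2023).
11. H. Tang, K. Tsuda, *Time periodic problem of compressible Euler equations with damping on the whole space*, arXiv:2504.21591.
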